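\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NP}{\textsf{NP}}
\DeclareMathOperator{\uncut}{uncut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Minimum bounded and homologous chains:\\
short proofs with boxes and cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borradiale, Maxwell and Nayyeri gave approximation algorithms, parameterized
algorithms and hardness results for two problems over $\Z_2$: finding a
smallest $d$-chain with prescribed boundary in a $d$-complex embedded in
$\R^{d+1}$, and finding a smallest $d$-chain homologous to a given one in a
$(d+1)$-manifold. We give simpler proofs of all six of their main theorems.
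Hardness in $\R^3$ comes from two layers of crossing boxes. Hardness on
surfaces comes from gluing tall cylinders, which multiplies the optimum of a
minimum uncut instance by exactly six. The parameterized algorithm is proved
from scratch, and its running time drops from $O(15^k k n_d^3)$ to
$O(4^k n_d^3)$.
\end{abstract}

\section{Introduction}

A shortest path between two vertices of a graph is a smallest $1$-chain having
those vertices as its boundary. In higher dimensions the same question is the
\emph{minimum bounded chain problem}: the input is a $d$-complex $\K$ with a
null-homologous $(d-1)$-cycle $C$, and the goal is a smallest $d$-chain $Q$
with $\partial Q=C$. Its companion is the \emph{minimum homologous chain
problem}, where the input is a $d$-chain $D$ and the goal is a smallest chain
of the form $D\oplus\partial Y$. Coefficients are in $\Z_2$ throughout.

Borradiale, Maxwell and Nayyeri~\cite{BMN} studied both problems in
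codimension one, where duality turns them into questions about graph cuts. The
longest part of their argument goes in the other direction, and realizes an
arbitrary graph by an unweighted complex in $\R^3$ or by an unweighted
triangulated surface. We show that each realization can be written down
explicitly and analyzed by one parity count.

\subsection{Our results}

We prove Theorems 1.1--1.6 of~\cite{BMN}, grouped here in pairs. Write $n_i$
for the number of $i$-simplices and $\beta_d$ for the $d$th Betti number. As in
the proofs of~\cite{BMN}, the dimension $d\ge1$ is fixed, every simplex costs
one, an embedded complex comes with its dual graph, and approximation
algorithms may be randomized.

\begin{theorem}\label{thm:apx}
In polynomial time one can approximate
\begin{enumerate}
\item[(a)] the minimum bounded chain in a $d$-complex embedded in $\R^{d+1}$
within a factor $O(\sqrt{\log\beta_d})$, and
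\item[(b)] the minimum homologous $d$-chain in a $(d+1)$-manifold within a
factor $O(\sqrt{\log n_{d+1}})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:fpt}
Both problems of Theorem~\ref{thm:apx} can be solved exactly in $O(4^k n_d^3)$
time, where $k$ is the size of an optimal chain.
\end{theorem}

In both theorems, the manifold may be replaced by any $(d+1)$-complex in which
each $d$-simplex lies in at most two $(d+1)$-simplices. This includes weak
pseudomanifolds.

\begin{theorem}\label{thm:hard}
Consider either
\begin{enumerate}
\item[(a)] the minimum bounded chain problem for $2$-complexes embedded in
$\R^3$, with $C$ on the boundary of the unbounded region, or
\item[(b)] the minimum homologous chain problem for $1$-cycles on orientable
$2$-manifolds.
\end{enumerate}
For some $\varepsilon>0$ it is \NP-hard to approximate the problem within
$1+\varepsilon$. Under the unique games conjecture, it is \NP-hard to
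approximate it within any constant.
\end{theorem}

The simplifications relative to~\cite{BMN} are the following.
\begin{itemize}
\item The original complex in $\R^3$ is obtained by drawing a graph in space,
thickening it into tubes and punctured cubes, and triangulating and counting
these pieces. Ours is the union of the surfaces of some axis-parallel boxes.
The exhaustive search for small optima is not needed.
\item The original surface is derived from that complex by subdividing edges a
number of times that depends on the approximation ratio and then
retriangulating the faces. Its analysis reroutes cycles along shortest paths.
Ours consists of one cylinder per vertex and does not depend on the ratio. Its
analysis is a pigeonhole argument, with no rerouting.
\item The original algorithms remove dual loops by a separate preprocessing
lemma and then pass through 2CNF deletion, using the parameterized algorithm
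of Razgon and O'Sullivan~\cite{RO}. We use neither step, and one paragraph
replaces that algorithm.
\end{itemize}

Beyond textbook material, we use only the known algorithm and hardness results
for the minimum uncut problem, stated in Section~\ref{sec:prelim}. The proofs
in~\cite{BMN} rest on the same sources. Some such input is unavoidable: our
reductions go in both directions, so Theorems~\ref{thm:apx} and~\ref{thm:hard}
themselves imply an $O(\sqrt{\log n})$-approximation and the hardness results
for minimum uncut.

\subsection{Related work}

\paragraph{Chain problems over $\Z_2$}
Chambers, Erickson and Nayyeri~\cite{CEN} proved that finding a shortest
homologous cycle on a weighted surface is \NP-hard. Chen and
Freedman~\cite{CF} proved inapproximability in general complexes and asked
about surfaces. Grochow and Tucker-Foltz~\cite{GT} related this question to
unique games and obtained hardness over $\Z_q$ for large $q$. Work
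after~\cite{BMN} has considered other parameters and general
complexes~\cite{BN,BBSV}. We know of no later proof of the theorems above.

\paragraph{Sources of the ideas}
From~\cite{BMN} we keep the cut completion problem, the dual graph reductions
to it, the choice of minimum uncut as the hard problem, and the use of
subdivision to make a square expensive. Their faces filled with concentric
cycles are a precursor of our cylinders. Two layers of crossing bars are a
classical way to build many mutually adjacent solids; see~\cite{Tietze}.
Gluing cylinders by translations is the standard description of square-tiled
surfaces; see~\cite{Zorich}. What we add is the use of these two constructions
as reductions. The exact algorithm is the iterative compression method of
Reed, Smith and Vetta~\cite{RSV}, which Guo et al.~\cite{Guo} applied to edge
bipartization with a better running time. We give its simplest form.

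\paragraph{Minimum uncut}
A recent preprint of OpenAI~\cite{OpenAI} states that minimum uncut is
\NP-hard to approximate within every constant, with no conjecture assumed.
Granting that result, either our reductions or those of~\cite{BMN} remove the
unique games conjecture from Theorem~\ref{thm:hard}. Nothing below depends on
it.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes notation and recalls duality.
Section~\ref{sec:alg} contains the algorithms and Section~\ref{sec:hard} the
two constructions. Section~\ref{sec:special} recovers the polynomial time
special case treated in~\cite{BMN}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Chains and cuts}
We identify a chain with its set of simplices, so that $\oplus$ is symmetric
difference and $|Q|$ is the cost of $Q$. Graphs may have loops and parallel
edges. A \emph{labeling} of $G=(V,E)$ is a vector $x\in\Z_2^V$, and its
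\emph{cut} is
\[
\delta x=\{uv\in E: x_u\ne x_v\}.
\]
The map $\delta$ is linear and vanishes on constant labelings. Given
$F\subseteq E$, the \emph{cut completion problem} is to minimize
$|F\oplus\delta x|$. We call the edges of $F\oplus\delta x$ \emph{violated}.

\paragraph{The minimum uncut problem}
This is the case $F=E$ on loopless graphs. We write $\uncut(x)$ for the number
of edges whose ends have equal labels, and $\uncut(G)$ for its minimum. We use
three published facts.
\begin{enumerate}
\item[(U1)] Minimum uncut on $n$ vertices has a randomized polynomial time
$O(\sqrt{\log n})$-approximation algorithm~\cite[Theorem~2.1]{ACMM}.
\item[(U2)] For some $\varepsilon_0>0$, approximating it within
$1+\varepsilon_0$ is \NP-hard. This follows from the same statement for
maximum cut~\cite{Hastad}, since $\uncut(G)$ is at most the size of a maximum
cut.
\item[(U3)] Under the unique games conjecture, approximating it within any
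constant is \NP-hard~\cite{KKMO}. (The edge weights in~\cite{KKMO} can be
rounded to multiplicities.)
\end{enumerate}

\paragraph{Embeddings and duality}
Let $\K$ be a $d$-complex embedded in $\R^{d+1}$. By Alexander
duality~\cite{Hatcher}, its complement has $\beta_d+1$ components, which we
call \emph{regions}. They are the vertices of the \emph{dual graph} $\K^*$,
and the unbounded one is denoted $v_\infty$. We regard each $d$-simplex as an
edge of $\K^*$ joining the regions on its two sides. The following fact is
standard.

\begin{lemma}\label{lem:dual}
The $d$-cycles of $\K$ are exactly the cuts $\delta x$ of $\K^*$.
\end{lemma}
\begin{proof}
Label each region by the mod $2$ winding number of a $d$-cycle $Z$ about its
points. This label changes across a $d$-simplex exactly when the simplex is in
$Z$, so $Z$ is a cut. The $d$-cycles form a space of dimension $\beta_d$,
because $\K$ has no $(d+1)$-simplices. The cuts form a space of dimension at
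most $\beta_d$, because $\delta$ vanishes on constants. Hence the two spaces
are equal.
\end{proof}

\section{Approximation and exact algorithms}\label{sec:alg}

\subsection{From chains to cut completion}

\begin{lemma}\label{lem:reduce}
For each problem of Theorem~\ref{thm:apx}, one can find in $O(n_d^3)$ time a
graph whose edges are the $d$-simplices, and an edge set $F$, such that the
feasible chains are exactly the sets $F\oplus\delta x$. The graph has
$\beta_d+1$ vertices in case (a) and $n_{d+1}+1$ vertices in case (b).
\end{lemma}
\begin{proof}
(a) Take the graph $\K^*$, and solve $\partial F=C$ by Gaussian elimination.
A chain $Q$ is feasible if and only if $Q\oplus F$ is a cycle, so
Lemma~\ref{lem:dual} applies.

(b) Take the $(d+1)$-simplices as vertices, together with one more vertex
$v_\infty$. Each $d$-simplex joins the two $(d+1)$-simplices containing it,
with $v_\infty$ standing in for any that is missing. A $(d+1)$-chain is a
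labeling $x$ with $x_{v_\infty}=0$, and its boundary is $\delta x$. Every cut
arises this way, after adding a constant to its labeling. Set $F=D$.
\end{proof}

\subsection{Solving cut completion}

\begin{lemma}\label{lem:apx}
Cut completion on $n$ vertices has a randomized polynomial time
$O(\sqrt{\log n})$-approximation algorithm.
\end{lemma}
\begin{proof}
Discard the loops, which add the same nonnegative amount to every cost. Give
each vertex $v$ a twin $v'$, joined to $v$ by $|E|$ parallel edges. Keep the
edges of $F$, and replace each edge $uv\notin F$ by $uv'$. If some $v'$ has
the same label as $v$, then flipping $v'$ cuts $|E|$ edges and uncuts at most
$|E|$. So we may always give twins opposite labels, and then the number of
uncut edges is $|F\oplus\delta x|$. Apply (U1) to this graph on $2n$ vertices.
\end{proof}

\begin{lemma}\label{lem:fpt}
Cut completion with $m$ edges and optimum $k$ can be solved in $O(4^km^3)$
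time.
\end{lemma}
\begin{proof}
Insert the edges one at a time, maintaining an optimal labeling $x$ for the
edges inserted so far. These partial optima are at most $k$. Hence, just after
an insertion, the set $Q$ of edges violated by $x$ has size at most $k+1$. To
restore optimality we seek $y$ such that $x\oplus y$ is optimal, that is, such
that
\[
|Q\oplus\delta y|=|Q\setminus\delta y|+|\delta y\setminus Q|
\]
is minimum, with $\delta$ taken in the current graph. Try each of the at most
$4^{k+1}$ ways to fix $y$ on the endpoints of $Q$. The first term is then
determined. Minimizing the second term means finding a minimum cut, in the
current graph without $Q$, between the endpoints labeled $0$ and those labeled
$1$. Augmenting paths do this in $O(m^2)$ time. Keep the best $y$, and
continue with the next of the $m$ edges.
\end{proof}

\subsection{Wrap up (Theorems~\ref{thm:apx} and~\ref{thm:fpt})}
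Lemma~\ref{lem:reduce} preserves the feasible solutions and their costs.
Following it by Lemma~\ref{lem:apx} proves Theorem~\ref{thm:apx}, and
following it by Lemma~\ref{lem:fpt} proves Theorem~\ref{thm:fpt}. \qed

\section{Hardness of approximation}\label{sec:hard}

In this section $G$ is a connected loopless graph with vertices $1,\dots,n$
and edges $1,\dots,m$, where $m\ge1$. Figure~\ref{fig:both} shows the two
constructions.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.45]
\foreach \q in {1,2,3} {
  \draw[fill=gray!10] (0,2*\q) rectangle (9,2*\q+1);
  \node[left] at (0,2*\q+.5) {$B_{\q}$};}
\foreach \p in {1,2,3} {
  \draw[fill=white] (2*\p,0) rectangle (2*\p+1,9);
  \node[below] at (2*\p+.5,0) {$A_{\p}$};}
\foreach \p/\q in {1/1,2/1,2/2,3/2,1/3,3/3} {
  \fill[gray] (2*\p,2*\q) rectangle (2*\p+1,2*\q+1);}
\begin{scope}[shift={(17,.5)}]
\fill[gray!35] (0,1) rectangle (3,2);
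\fill[gray!35] (0,6) rectangle (3,7);
\foreach \p in {0,1,2} {\foreach \q in {0,...,7} {
  \draw (\p,\q) rectangle (\p+1,\q+1);
  \draw (\p,\q) -- (\p+1,\q+1);}}
\draw[line width=2pt] (0,4) -- (3,4) node[right] {seam};
\foreach \p in {0.5,1.5,2.5} {\draw[red,thick] (\p,1.75) -- (\p,6.25);}
\node[left] at (0,2) {$P_u$};
\node[left] at (0,6) {$P_v$};
\node[right] at (3,1.5) {label $x_u$};
\node[right] at (3,6.5) {label $x_v$};
\end{scope}
\end{tikzpicture}
\caption{Left: the boxes for a triangle, seen from above, with the heavy
squares dark. Right: two strips meeting at a seam, with the clean rows shaded
and the three segments between them.}
\label{fig:both}
\end{figure}

\subsection{Bounded chains: crossing boxes}

\begin{lemma}\label{lem:boxes}
For fixed $\varepsilon>0$, one can build from $G$ in polynomial time a
$2$-complex $\K$ in $\R^3$, a null-homologous cycle $C$ on the boundary of its
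unbounded region, and an integer $W>0$, such that
\begin{enumerate}
\item[(i)] some chain with boundary $C$ has size at most
$W(\uncut(G)+\varepsilon)$, and
\item[(ii)] from any chain $Q$ with boundary $C$ one can compute in polynomial
time a labeling $x$ with $\uncut(x)\le|Q|/W$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each vertex $v$ and each edge $e$, take the boxes
\[
A_v=[2v,2v+1]\times[0,2m+3]\times[0,1],\qquad
B_e=[0,2n+3]\times[2e,2e+1]\times[-1,0].
\]
Boxes in the same layer are disjoint, and $A_v$ meets $B_e$ in a unit square
$S_{v,e}$. Let $\K$ be the union of the surfaces of the boxes, tiled by unit
squares. The interior of each box is a region.

Call $S_{v,e}$ \emph{heavy} if $v$ is an end of $e$. Split every other unit
square of $\K$ into two triangles, and let $L=O(nm)$ be the number of these
\emph{light} triangles. Let $W$ be the least even integer with
$W\ge L/\varepsilon$. Split each heavy square into $W$ triangles, by dividing
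a diagonal into $W/2$ segments and coning these to the other two corners.

Direct the edges of $G$ arbitrarily. Let $F$ be the sum of the squares
$S_{u,e}$ with $u$ the tail of $e$, and let $C=\partial F$. Every side of
$S_{u,e}$ lies on a long vertical wall of $A_u$ or of $B_e$. These walls
border the unbounded region, since a point just outside one of them escapes
along a vertical ray. So $C$ is placed as required.

By Lemma~\ref{lem:dual}, the chains with boundary $C$ are the chains
$Q=F\oplus\delta z$, where $z$ labels the regions and $z_{v_\infty}=0$. Let
$x_v$ and $y_e$ be the labels of $A_v$ and $B_e$. For an edge $e$ directed
from $u$ to $v$, the coefficient in $Q$ of every triangle is
\[
1\oplus x_u\oplus y_e\quad\text{on }S_{u,e},
\qquad\qquad
x_v\oplus y_e\quad\text{on }S_{v,e}.
\]
If $x_u=x_v$, exactly one of these coefficients is $1$. Thus
$|Q|\ge W\uncut(x)$. The label $x_v$ can be read from $Q$ as the coefficient
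of any triangle on top of $A_v$, which proves (ii).

For (i), take an optimal $x$, give each $B_e$ the label of the head of $e$,
and label the remaining regions $0$. Then $Q$ contains one heavy square for
each uncut edge and no other heavy triangles. Hence
$|Q|\le W\uncut(G)+L\le W(\uncut(G)+\varepsilon)$.
\end{proof}

\subsection{Homologous cycles: tall cylinders}

\begin{lemma}\label{lem:cyl}
One can build from $G$ in polynomial time a closed orientable simplicial
surface $\M$ with $O(m^2)$ triangles, and a $1$-cycle $D$, such that
\begin{enumerate}
\item[(i)] some cycle homologous to $D$ has size $6\uncut(G)$, and
\item[(ii)] from any cycle $X$ homologous to $D$ one can compute in polynomial
time a labeling $x$ with $\uncut(x)\le|X|/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each vertex $v$, take a cylinder $P_v$ of circumference $3\deg(v)$ and
height $6m+1$. Tile it by unit squares, each split by its diagonal of slope
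one. Divide $P_v$ into vertical strips of width three, one for each edge at
$v$. For each edge $e=uv$, glue the top of the $e$-strip of $P_u$ to the
bottom of the $e$-strip of $P_v$ by a translation, and do the same with $u$
and $v$ exchanged. Call the two resulting three-edge paths the \emph{seams} of
$e$. Sides are glued in pairs by translations, so we obtain a closed
orientable surface $\M$.

The triangulation is simplicial. Indeed, the two inner vertices of each seam
occur nowhere else on the seams, so the seams form a simple graph. Every other
edge, and every triangle, has a vertex interior to a cylinder. The six
neighbors of such a vertex are distinct in the cylinder. They remain distinct
in $\M$, because those on the cylinder's boundary, if any, are the two ends of
a seam edge. Hence each edge and triangle has distinct vertices and is
determined by them.

Let $D$ be the sum of all seams. It is a cycle, since it is also the sum of
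the top circles of the cylinders. For an optimal labeling $x$, let $Y$ be the
sum of the cylinders $P_v$ with $x_v=1$. Then $\partial Y$ consists of the
seams of the cut edges, so $D\oplus\partial Y$ consists of the seams of the
uncut edges. This proves (i).

For (ii), we may assume $|X|\le6m$, as otherwise any labeling will do. Solve
$X=D\oplus\partial Y$ for $Y$. Each cylinder has $6m+1$ rows of squares, so it
has a \emph{clean} row, none of whose vertical or diagonal edges is in $X$.
These edges are not in $D$, hence not in $\partial Y$, and so $Y$ is constant
on the triangles of the row. Choose one clean row in each $P_v$, and let $x_v$
be this constant.

Consider a seam edge at the top of $P_u$ and the bottom of $P_v$. Through its
midpoint draw the vertical segment that starts just inside the chosen row of
$P_u$ and ends just inside the chosen row of $P_v$. This segment crosses $D$
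once, and its number of crossings with $\partial Y$ has parity
$x_u\oplus x_v$. So if $x_u=x_v$, it crosses an edge of $X$. No edge of $\M$
is crossed by two segments, since each column of a cylinder carries one
segment above the chosen row and one below it. Every edge of $G$ has six
segments, and therefore $|X|\ge6\uncut(x)$.
\end{proof}

\subsection{Wrap up (Theorem~\ref{thm:hard})}
Suppose that problem (a) or (b) of Theorem~\ref{thm:hard} has an
$\alpha$-approximation algorithm, and fix $\varepsilon>0$. Minimum uncut can
be solved one component at a time and is trivial on bipartite graphs, so let
$G$ be connected with $\uncut(G)\ge1$. Run the algorithm on the instance given
by Lemma~\ref{lem:boxes} or Lemma~\ref{lem:cyl}. Parts (i) and (ii) of that
lemma yield a labeling with
\[
\uncut(x)\le\alpha\,(\uncut(G)+\varepsilon)\le\alpha(1+\varepsilon)\uncut(G).
\]
Taking $\alpha=1+\varepsilon$ with $(1+\varepsilon)^2\le1+\varepsilon_0$, the
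first assertion follows from (U2). Taking any constant $\alpha$, the second
follows from (U3). \qed

\section{The case solvable by one minimum cut}\label{sec:special}

The same notation gives a short proof of the result of Kirsanov and
Gortler~\cite{KG}, in the generality of~\cite[Section~5]{BMN}.

\begin{theorem}
Let $\K$ be a $d$-complex embedded in $\R^{d+1}$, and let $C=\partial F$ for a
$d$-chain $F$ on the boundary of the unbounded region. Form a graph $H$ from
$\K^*$ by moving one end of each edge of $F$ from $v_\infty$ to a new vertex
$t$. Then the minimum chains with boundary $C$ are exactly the minimum
$(v_\infty,t)$-cuts of $H$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:dual}, the chains with boundary $C$ are the sets
$F\oplus\delta x$ with $x_{v_\infty}=0$. Extend $x$ by $x_t=1$. Moving an end
of an edge from $v_\infty$ to $t$ reverses whether that edge is cut, so
$F\oplus\delta x$ is the cut of $x$ in $H$.
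\end{proof}

\end{document}
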